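\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\syz}{\mathrm{Syz}}
\newcommand{\yes}{\makebox[1.2em]{$\bullet$}}
\newcommand{\no}{\makebox[1.2em]{$\circ$}}

\newtheorem{te}{Theorem}[section]
\newtheorem*{te*}{Theorem}
\newtheorem{p}[te]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[te]{Definition}
\newtheorem{ob}[te]{Remark}
\newtheorem*{pr*}{Problem}

\title{Stable monomial syzygy bundles of every rank:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $I$ be a set of $n$ monomials of degree $d$ in $K[X_0,\ldots,X_N]$ that contains $X_0^d,\ldots,X_N^d$. These monomials have no common zero on $\pp^N$, so the relations among them form a vector bundle of rank $n-1$, the \emph{syzygy bundle}
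\[
\syz(I):=\ker\big(\OO_{\pp^N}(-d)^{n}\longrightarrow\OO_{\pp^N}\big).
\]
Brenner \cite{Bre} found a combinatorial criterion for the stability of $\syz(I)$, and raised the following question \cite[question~7.8]{Bre}.

\begin{pr*}
For which $N$, $d$ and $n$ can $I$ be chosen so that $\syz(I)$ is semistable?
\end{pr*}

For $N\ge2$ the answer is the main theorem of Macias Marques's thesis \cite{Mac}. The purpose of this note is to give it a short proof, valid in any characteristic.

\begin{te*}[\ref{main}]
Let $N\ge2$, $d\ge1$ and $N+1\le n\le\binom{d+N}{N}$. Then $I$ can be chosen so that $\syz(I)$ is stable if $(N,d,n)\ne(2,2,5)$, and semistable if $(N,d,n)=(2,2,5)$.
\end{te*}

The case $N=2$ is due to Costa, Macias Marques and Mir\'o-Roig \cite{CMM}. The case $N\ge3$ was settled in \cite{Mac} (see also \cite{MM}) and, independently, by Coand\u{a} \cite{Coa}, who argued by induction on $N$ and $d$.

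The delicate part is the plane, when $n$ is small compared with $d$. In \cite{Mac} each $n\le18$ has its own families, and a long computation with triangular numbers covers $18<n\le d+2$. Coand\u{a} gave shorter planar constructions \cite[section~3]{Coa}. These still change with the range of $n$, its parity and a divisibility condition, and stability calls for further families when $n=d+1$ and $n=2d+1$.

Here one formula serves for all $4\le n\le 2d+1$. It places the monomials alternately on two lines, at levels given by a floor function. Its verification uses little more than the inequality $\lfloor2\delta\rfloor>\delta$ for $\delta\ge\frac12$. No degree needs a family of its own, and the exception $(2,2,5)$ appears as the equality case of the last estimate. The remaining values of $(N,d,n)$ follow by induction, in which the only further estimate is a convexity argument.

The new ingredient is this planar family. The other ideas have the following sources. The picture of monomials as points of a triangle is taken from \cite{CMM,Mac}, and families lying on its sides occur there and in \cite{Coa}. The induction on $N$ and $d$ follows \cite{Coa}. The step that adds a vertex is also in \cite{Mac}, where the idea of adjoining faces to a family of lower degree is credited to Brenner.

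\textbf{Section~\ref{prelim}} recalls Brenner's criterion. So that nothing is left to a citation, it includes a proof, condensed from those of Brenner and Coand\u{a}. \textbf{Section~\ref{plane}} constructs the planar family, \textbf{section~\ref{faces}} carries out the induction, and \textbf{section~\ref{secmain}} deduces the theorem.

\section*{Notation and conventions}

The field $K$ is algebraically closed, of any characteristic, and $\OO:=\OO_{\pp^N}$. The slope of a torsion-free sheaf $E$ is $\mu(E):=c_1(E)/\operatorname{rk}E$. We call $E$ \emph{stable} (respectively \emph{semistable}) if $\mu(G)<\mu(E)$ (respectively $\mu(G)\le\mu(E)$) for every subsheaf $G$ with $0<\operatorname{rk}G<\operatorname{rk}E$.

Monomials are monic. A \emph{family of degree $d$} is a non-empty set $J$ of monomials of degree $d$, and its \emph{width} is
\[
w(J):=d-\deg\gcd(J).
\]
Thus $w(J)=0$ if $|J|=1$, and $1\le w(J)\le d$ otherwise. Multiplying a family by a monomial does not change its width.

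\section{Preliminaries}\label{prelim}

This section reduces stability to an inequality between cardinalities and widths. A reader who knows \cite[corollary~6.4]{Bre} needs only the definition and the remark below.

\begin{defin}
Let $I$ be a family of $n\ge2$ monomials of degree $d$, and put $\lambda:=(n-1)/d$. We call $I$ \emph{balanced} if
\begin{equation}\label{bal}
|J|-1\le\lambda\,w(J)
\end{equation}
for every non-empty $J\subseteq I$. We call it \emph{strictly balanced} if, moreover, the inequality is strict whenever $2\le|J|<n$.
\end{defin}

\begin{ob}\label{trivial}
If $w(J)=d$, then (\ref{bal}) reads $|J|\le n$, which is true, and strict for $J\ne I$. So only the subsets with $1\le w(J)<d$ have to be examined.
\end{ob}

\begin{p}[Brenner]\label{criterion}
Let $I$ be a family of degree $d$ containing $X_0^d,\ldots,X_N^d$. If $I$ is balanced, then $\syz(I)$ is semistable. If $I$ is strictly balanced, then $\syz(I)$ is stable.
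\end{p}

\begin{proof}
We follow \cite[section~6]{Bre} and \cite[section~2]{Coa}. It is enough to consider the twist $E:=\ker\big(\OO^I\to\OO(d)\big)$, whose slope is $-1/\lambda$. Let $G\subset E$ have rank $r$, with $0<r<n-1$, and let $c_1(G)=-e$. We shall partition $I$ into $n-r$ blocks $J$ in such a way that
\begin{equation}\label{partition}
e\ge\sum_J w(J).
\end{equation}
This suffices. If $I$ is balanced, it gives $\lambda e\ge\sum_J(|J|-1)=r$, that is, $\mu(G)\le\mu(E)$. Since $1<n-r<n$, some block has $2\le|J|<n$, so the inequality is strict if $I$ is strictly balanced.

The map $\det G=\OO(-e)\to\Lambda^r\OO^I$ is given by forms $p_B$ of degree $e$, not all zero, indexed by the $r$-element subsets $B\subset I$. At a general point their values are the Pl\"ucker coordinates of the fibre of $G$, whose vectors $(v_f)_{f\in I}$ satisfy $\sum fv_f=0$. Multiplying the coordinate $v_f$ by $f$, we see that the values of
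\[
q_B:=p_B\prod_{f\in B}f
\]
are the Pl\"ucker coordinates of a subspace of $H:=\{v\in K^I:\sum v_f=0\}$.

Let $M$ be the lexicographically greatest monomial occurring in any $q_B$, and let $c_B$ be its coefficient in $q_B$. Suppose that a form $\Phi$ of degree $m$ vanishes on the Grassmannian of $r$-dimensional subspaces of $H$. Then the polynomial $\Phi\big((q_B)_B\big)$ is zero, and the coefficient of $M^m$ in it is $\Phi\big((c_B)_B\big)$. Hence the $c_B$ are the Pl\"ucker coordinates of an $r$-dimensional subspace $W\subset H$.

Choose $A$ with $c_A\ne0$. Then $W$ is the row space of a matrix $(a_{bf})_{b\in A,\,f\in I}$ whose columns indexed by $A$ form the identity matrix. Order the set $I\setminus A$. Each row has sum zero, so for each $b\in A$ there is a first $f\in I\setminus A$ with $a_{bf}\ne0$; call it $\varphi(b)$. Our blocks are the $n-r$ sets $\{f\}\cup\varphi^{-1}(f)$, for $f\in I\setminus A$.

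Let $T$ consist of one element from each block, and put $B:=I\setminus T=(A\setminus T)\cup\varphi(A\cap T)$. Up to sign, the minor on the columns $B$ is the determinant of $(a_{b,\varphi(b')})_{b,b'\in A\cap T}$. With rows and columns ordered by the values of $\varphi$, this matrix is triangular with non-zero diagonal. So $c_B\ne0$, and therefore $\prod_{f\in B}f$ divides $M$.

For each variable, apply this to a set $T$ that picks from every block a monomial with the least exponent of that variable. It follows that
\[
\prod_J\frac{\prod_{f\in J}f}{\gcd(J)}\quad\text{divides}\quad M.
\]
The left-hand side has degree $\sum_J\big((|J|-1)d+w(J)\big)=rd+\sum_Jw(J)$, while $\deg M=rd+e$. This proves (\ref{partition}).
\end{proof}

\section{Monomials in three variables}\label{plane}

This section treats $N=2$ and $4\le n\le2d+1$. Note that $d\ge2$ in this range.

Set $X_0=x$, $X_1=y$ and $X_2=1$. A family of degree $d$ becomes a set of monomials in $x,y$ of degree at most $d$, and in this section degrees and divisibility refer to these. If $J$ has greatest common divisor $g$ and largest degree $D$, then its homogeneous version has greatest common divisor $gX_2^{d-D}$, so
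\[
w(J)=D-\deg g.
\]

Put
\[
\delta:=\frac1\lambda=\frac{d}{n-1}\ge\frac12
\qquad\text{and}\qquad
d_j:=\lfloor j\delta\rfloor+1\quad(1\le j\le n-2).
\]
Then $j\delta<d_j\le d$, and $d_j\ge2$ for $j\ge2$. Since $2\delta<\lfloor2\delta\rfloor+1\le2\lfloor2\delta\rfloor$, we also have
\begin{equation}\label{gap}
d_{j+2}-d_j\ge\lfloor2\delta\rfloor>\delta\qquad(1\le j\le n-4).
\end{equation}
Define $u_0:=1$, $u_{n-2}:=y^d$, $u_{n-1}:=x^d$ and, for $1\le j\le n-3$,
\[
u_j:=
\begin{cases}
x&\text{if }d_j=1,\\
y^{d_j}&\text{if }d_j\ge2\text{ and }n-j\text{ is even},\\
x^{d_j-1}y&\text{if }d_j\ge2\text{ and }n-j\text{ is odd}.
\end{cases}
\]
By (\ref{gap}), monomials of the same shape have different degrees, so $u_0,\ldots,u_{n-1}$ are distinct. Let $I_{d,n}$ be the family they form. It contains $X_0^d$, $X_1^d$ and $X_2^d$. In the examples below, row $t$ lists $x^t,x^{t-1}y,\ldots,y^t$, and the members of the family are marked by $\bullet$.
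\[
\begin{array}{c}
\yes\\
\yes\no\\
\no\yes\yes\\
\yes\yes\no\yes\\[4pt]
I_{3,7}
\end{array}
\qquad
\begin{array}{c}
\yes\\
\no\no\\
\no\no\yes\\
\no\yes\no\no\\
\no\no\no\no\yes\\
\no\yes\no\no\no\no\\
\yes\no\no\no\no\no\yes\\[4pt]
I_{6,7}
\end{array}
\qquad
\begin{array}{c}
\yes\\
\yes\no\\
\no\no\yes\\
\no\yes\no\yes\\
\no\yes\no\no\no\\
\no\yes\no\no\no\yes\\
\yes\no\no\no\no\no\yes\\[4pt]
I_{6,10}
\end{array}
\]

\begin{p}\label{planar}
For $4\le n\le2d+1$, the family $I_{d,n}$ is balanced. It is strictly balanced unless $(d,n)=(2,5)$.
\end{p}

\begin{proof}
Let $J\subseteq I_{d,n}$ have $k\ge2$ elements, with $g$ and $D$ as above. We must compare $w(J)$ with $(k-1)\delta$. By remark~\ref{trivial}, we may assume that $J$ does not contain both $x^d$ and $y^d$. Let $i$ and $l$ be the least and the greatest index of a member of $J$. Then $i\le n-3$, and
\begin{equation}\label{top}
D>(i+k-1)\delta.
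\end{equation}
Indeed, if $l\le n-3$, then $D\ge d_l>l\delta$ and $l\ge i+k-1$. Otherwise $D=d=(n-1)\delta$, and $i+k-1\le n-2$ because one of the last two indices is missing from $J$.

If $\deg g\le i\delta$, then (\ref{top}) gives $w(J)>(k-1)\delta$, as required. So suppose that $\deg g>i\delta$. Then $i\ge1$ and $\deg g\ge d_i=\deg u_i$. As $g$ divides $u_i$, we get $g=u_i$.

\medskip
\noindent{\sc Case 1:} $d_i\ge2$.
The monomial $y^{d_i}$ divides no member of the family that involves $x$, and $x^{d_i-1}y$ divides no power of a variable. So all the indices in $J$ are at most $n-2$ and have the parity of $i$. Hence $l\ge i+2(k-1)$, and (\ref{gap}) gives
\[
w(J)\ge d_l-d_i>(k-1)\delta.
\]

\noindent{\sc Case 2:} $d_i=1$.
Now $\delta<1$, $g=x$ and $J\subseteq\{x,\,xy,\,x^2y,\ldots,x^{d-1}y,\,x^d\}$. If the members of $J$ have distinct degrees, then $w(J)\ge k-1>(k-1)\delta$. If not, then $x^{d-1}y\in J$, so $d_j=d$ for some $j\le n-3$. This means that $d-1\le j\delta\le d-2\delta$, which forces $\delta=\frac12$. Since $k\le d+1$, we obtain
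\[
w(J)=d-1\ge\frac d2\ge(k-1)\delta.
\]
The first inequality is strict unless $d=2$, and in that case $n=2d+1=5$.
\end{proof}

\section{Adding a vertex or a face}\label{faces}

This section produces all the remaining families by induction. Each step uses only that the smaller family is balanced, so the exception $(2,2,5)$ does not spread. It is convenient to allow $n\le N$ as well.

\begin{p}\label{induction}
Let $N\ge2$, $d\ge1$ and $2\le n\le\binom{d+N}{N}$. There is a balanced family $I$ of $n$ monomials of degree $d$ in $K[X_0,\ldots,X_N]$ that contains $X_N^d$, contains all of $X_0^d,\ldots,X_N^d$ if $n\ge N+1$, and is strictly balanced unless $(N,d,n)=(2,2,5)$.
\end{p}

\begin{proof}
We use induction on $N+d$. If $n\le N+1$, take $n$ of the powers $X_i^d$, including $X_N^d$, and apply remark~\ref{trivial}. This covers $d=1$, so let $d\ge2$ and $n\ge N+2$. If $N=2$ and $n\le2d+1$, apply proposition~\ref{planar}. For the other values, let
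\[
h(s):=\binom{s+N-1}{N-1}
\]
be the number of monomials of degree $s$ in $X_0,\ldots,X_{N-1}$. As a polynomial in $s$ it has positive coefficients, so it is strictly increasing and convex for $s\ge0$.

\medskip
\noindent{\sc Case 1:} $N\ge3$ and $n\le h(d)+1$.
Let $I'$ be the family given by induction for $(N-1,d,n-1)$, and put
\[
I:=I'\cup\{X_N^d\}.
\]
It contains all the $X_i^d$. A subset $J$ with $1\le w(J)<d$ lies in $I'$, so $|J|-1\le\frac{n-2}{d}\,w(J)<\lambda\,w(J)$.

\medskip
\noindent{\sc Case 2:} either $N=2$ and $n\ge2d+2$, or $N\ge3$ and $n\ge h(d)+2$.
In both situations
\[
\lambda>N\qquad\text{and}\qquad n':=n-h(d)\ge2.
\]
For $N=2$ this is immediate, since $h(d)=d+1$. For $N\ge3$ it follows from $h(d)\ge Nd$, which holds because the monomials $X_i^aX_{i+1}^{d-a}$, with $1\le a\le d$ and $i$ taken modulo $N$, are distinct. Moreover,
\[
n'\le\binom{d-1+N}{N}=1+h(1)+\cdots+h(d-1).
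\]
Let $I'$ be the family given by induction for $(N,d-1,n')$. Let $F$ be the \emph{face} consisting of all monomials of degree $d$ in $X_0,\ldots,X_{N-1}$, and put
\[
I:=F\cup X_NI'.
\]
This family has $n$ members and contains all the $X_i^d$. With $\lambda':=(n'-1)/(d-1)$, we have
\begin{equation}\label{mean}
\lambda d=h(d)+\lambda'(d-1).
\end{equation}
The bound on $n'$ gives $\lambda'<h(d)$, so $\lambda'<\lambda$ by (\ref{mean}).

Let $J\subseteq I$ have width $s$, with $1\le s<d$. If $J\subseteq X_NI'$, then $|J|-1\le\lambda's<\lambda s$. Otherwise $g:=\gcd(J)$, which has degree $d-s$, does not involve $X_N$. At most $h(s)$ members of $J$ lie in $F$. The others, once divided by $X_N$, are members of $I'$ that are multiples of $g$. If there are any, they form a family of width at most $s-1$, so their number is at most $1+\lambda'(s-1)$. Therefore
\[
|J|-1-\lambda s\le\psi(s):=h(s)+\lambda'(s-1)-\lambda s.
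\]
The function $\psi$ is convex, $\psi(1)=N-\lambda<0$, and $\psi(d)=0$ by (\ref{mean}). Hence $\psi(s)<0$ for $1\le s<d$, and $I$ is strictly balanced.
\end{proof}

\section{Main theorem}\label{secmain}

It remains to combine the construction with the criterion.

\begin{te}\label{main}
Let $N\ge2$, $d\ge1$ and $N+1\le n\le\binom{d+N}{N}$. There is a family $I$ of $n$ monomials of degree $d$ in $K[X_0,\ldots,X_N]$, containing $X_0^d,\ldots,X_N^d$, such that $\syz(I)$ is stable if $(N,d,n)\ne(2,2,5)$, and semistable if $(N,d,n)=(2,2,5)$.
\end{te}

\begin{proof}
Apply proposition~\ref{criterion} to the family of proposition~\ref{induction}.
\end{proof}

\begin{ob}
The exception cannot be removed for monomials. Five quadratic monomials in three variables that include the squares contain $X_iX_0$, $X_iX_1$ and $X_iX_2$ for some $i$. The syzygies of these three form a subsheaf $\Omega^1_{\pp^2}(1)\subset\syz(I)(2)$, and both sheaves have slope $-\frac12$. Five general quadrics do give a stable bundle \cite[example~1.3]{Coa}.
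\end{ob}

\end{document}
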